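\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Local limit theorem and multiplicative ergodicity]{Local limit theorem and multiplicative ergodicity for mixing sequences, with application to age-dependent branching processes}
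\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of a branching process with ancestral dependence rests on two properties of the sums of lifetimes along a line: a local limit theorem, and exact asymptotics for Laplace transforms. We prove both for stationary mixing sequences, with no Markov structure and no transfer operator. Our main result is that, barring an arithmetic obstruction, an absolutely regular sequence satisfies the local limit theorem under the Doukhan--Massart--Rio condition, which is the optimal condition for the central limit theorem. The same conclusion holds for $\psi$-mixing sequences with no rate of mixing. For the latter we also prove multiplicative ergodicity, exact large deviations, and convergence in quadratic mean of the normalised population size to a positive limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

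In the age-dependent branching process of Bellman and Harris, a cell lives for a random time and is then replaced by its children. The lifetimes are independent. Under classical conditions the number $N_t$ of cells alive at time $t$ grows exponentially, and $e^{-\nu t}N_t$ has a non-degenerate limit for a suitable $\nu$ (see \cite{H}). In real populations, however, the lifetimes of related cells are correlated. To account for this, Louhichi and Ycart \cite{LY}, and then Herv\'e, Louhichi and P\`ene \cite{HLP}, studied models of the following kind:
\begin{itemize}
\item every cell carries a parameter $x\in\X$, which fixes its lifetime $\xi(x)$ and its number of children $\kappa(x)\ge2$;
\item the parameters met along a line of descent form a copy of a stationary sequence $(X_n)_n$.
\end{itemize}
Put
\[
S_n=\xi(X_1)+\dots+\xi(X_n),\qquad L_n(\gamma)=\E\big[\kappa(X_1)\cdots\kappa(X_n)\,e^{-\gamma S_n}\big].
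\]
The growth rate $\nu$ is the threshold in $\gamma$ for the summability of $L_n(\gamma)$. Two further pieces of information are needed to obtain the asymptotics of $N_t$. One is \emph{multiplicative ergodicity}, that is, $L_n(\gamma)\sim A(\gamma)\rho(\gamma)^n$. The other is the probability that $S_n$ falls in a given bounded interval, that is, a \emph{local limit theorem} or a renewal theorem.

The model makes sense for any stationary sequence, but in \cite{HLP} multiplicative ergodicity is proved only for Markov chains, by operator perturbation. It yields the Ces\`aro convergence of $e^{-\nu t}\E N_t$, and the convergence of $e^{-\nu t}N_t$ requires extra independence and analyticity assumptions. Limit theorems for branching processes with infinitely many types \cite{JN,BBC,AnD} likewise start from ergodic properties of a mean kernel.

This restriction is not specific to branching processes. The central limit theorem has long been known under optimal mixing conditions \cite{IL,DMR}. In contrast, the local limit theorems known to us all use additional structure. This may be a Markov chain or a transfer operator \cite{Nag,GH,AD,HP,DS}, a hidden Markov chain \cite{MW}, or an approximate Markov property with a conditional Cram\'er condition \cite{GoH}. Even under $\psi$-mixing, the results of \cite{MPP} concern Markov chains. For general absolutely regular sequences, the closest work is Berbee's renewal theory \cite{Ber}, which does not give the order of local probabilities. Similarly, multiplicative ergodicity and exact large deviations are known for Markov chains \cite{NN,KM}, and convergence of Ruelle operators is known for Gibbs measures \cite{Wal}, while for general mixing sequences \cite{Bry,BD} give logarithmic asymptotics.

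We show that mixing and stationarity are enough.
\begin{itemize}
\item Theorem \ref{thLLT}, our main result, is a local limit theorem for absolutely regular sequences under the condition of Doukhan, Massart and Rio, and for $\psi$-mixing sequences with no rate. For instance, it covers every aperiodic bounded stationary sequence with summable $\beta$-mixing coefficients and positive asymptotic variance.
\item Theorems \ref{thME} and \ref{thLD} give multiplicative ergodicity and exact large deviations for $\psi$-mixing sequences, for every $\gamma>0$ and again with no rate.
\item Theorem \ref{thB} extends Harris' quadratic mean convergence theorem to $\psi$-mixing lifetimes and offspring numbers, which may depend on each other.
\end{itemize}

The obstacle is the same for $\E e^{i\theta S_n}$ and for $\E e^{-\gamma S_n}$. Mixing makes two blocks nearly independent when the variables between them are ignored, but these expectations involve all the variables. For $\E e^{i\theta S_n}$, we slide the summation window and average, in the spirit of van der Corput's inequality. The Cauchy--Schwarz inequality then gives two factors, one from the ends of the window and one from its middle. We bound each in $L^2(d\theta)$, and the resulting estimates close on themselves. For $\E e^{-\gamma S_n}$, we split a constant off the weight of a block, which creates an ignored block with positive probability. This device is related to the splitting of Markov kernels \cite{NN} and to Heinrich's expansion for $m$-dependent variables \cite{Hei}.

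Section \ref{results} contains the statements and examples. The four theorems are proved in Sections \ref{proofLLT} to \ref{proofB}. Section \ref{counter} shows that uniform mixing cannot replace $\psi$-mixing in Theorem \ref{thME}.

\section{Local limit theorem, multiplicative ergodicity, examples}\label{results}

\subsection{Notations and hypotheses}
Let $\X$ be a standard Borel space. Let $(X_n)_{n\in\Z}$ be the coordinates on $\X^\Z$, let $T$ be the shift, and let $\P$ be a $T$-invariant probability. We set
\[
\cF_{a,b}=\sigma(X_j:a<j\le b),\qquad \cF^-=\cF_{-\infty,0},\qquad \cF^+=\cF_{0,\infty}.
\]
A function is \emph{local} if it is $\cF_{-r,r}$-measurable for some finite $r$. For $k\ge0$, let $\beta(k)$ be the total variation distance between the joint law of $((X_j)_{j\le0},(X_j)_{j>k})$ and the product of its two marginals. Let
\[
\psi(k)=\sup\left\{\Big|\frac{\P(D\cap D')}{\P(D)\P(D')}-1\Big|:\ D\in\cF^-,\ D'\in\cF_{k,\infty},\ \P(D)\P(D')>0\right\}.
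\]
Thus $k$ is the number of ignored coordinates. Both coefficients are non-increasing and $\beta\le\psi$. Non-integer arguments are rounded down.

Let $\G$ be $\R$ or $\Z$, with Lebesgue or counting measure $\lambda$. Put $\G^*=\R\setminus\{0\}$ in the first case and $\G^*=[-\pi,\pi]\setminus\{0\}$ in the second. Given a measurable $\xi:\X\to\G$, we write
\[
\xi_j=\xi(X_j),\quad S_{a,b}=\sum_{a<j\le b}\xi_j,\quad S_n=S_{0,n},\quad \mu=\E\xi_1,\quad\sigma_n^2=\Var S_n,
\]
and $q(u)=\inf\{x\ge0:\P(|\xi_1|>x)\le u\}$. The standard normal density is denoted by $\nn$. A \emph{test function} is a directly Riemann integrable function if $\G=\R$, and a summable function if $\G=\Z$.

\begin{hyp}\label{hypLLT}
One of the following two conditions holds.
\begin{itemize}
\item[$(\beta)$] $\E\xi_1^2<\infty$, $\ \sum_{k\ge0}\int_0^{\beta(k)}q(u)^2\,du<\infty$ and $\liminf_n\sigma_n^2/n>0$.
\item[$(\psi)$] $\psi(k)\to0$, $\ \E|\xi_1|^{2+\delta}<\infty$ for some $\delta>0$, and $\sigma_n\to\infty$.
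\end{itemize}
\end{hyp}

Under this hypothesis $\P$ is ergodic and
\begin{equation}\label{CLT}
(\sigma_n)\text{ is regularly varying of index }1/2,\qquad (S_n-n\mu)/\sigma_n\Rightarrow\mathcal N(0,1).
\end{equation}
This is proved in \cite{DMR} under $(\beta)$, where moreover $\sigma_n^2/n$ has a finite limit, and in \cite[Theorems 18.2.3 and 18.5.1]{IL} under $(\psi)$. Note that $(\beta)$ implies $\sum_k\beta(k)<\infty$, hence $\beta(k)=o(1/k)$.

\begin{defi}
We say that $\xi$ is \emph{aperiodic} if there are no $\theta\in\G^*$, $c\in\mathbb C$ and measurable $U$ with $|U|=1$ such that
\begin{equation}\label{cob}
e^{i\theta\xi_1}\,U\circ T=c\,U\quad\text{a.s.}
\end{equation}
\end{defi}

\subsection{Local limit theorem}

\begin{theo}\label{thLLT}
Assume Hypothesis \ref{hypLLT}.
\begin{enumerate}[(i)]
\item The local limit theorem
\[
\sup_{x\in\G}\Big|\sigma_n\,\E f(S_n-x)-\lambda(f)\,\nn\Big(\frac{x-n\mu}{\sigma_n}\Big)\Big|\longrightarrow0
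\]
holds for all test functions $f$ if and only if $\E e^{i\theta S_n}\to0$ for all $\theta\in\G^*$.
\item Suppose that $\xi$ is aperiodic. Then, for every test function $f$, every bounded local $G$ and every $r\ge0$,
\begin{equation}\label{MLLT}
\sigma_n\,\E\big[F\,f(S_n-x)\,G\circ T^n\big]-\E F\ \E G\ \lambda(f)\,\nn\Big(\frac{x-n\mu}{\sigma_n}\Big)\longrightarrow0,
\end{equation}
uniformly in $x\in\G$ and in the $\cF_{-\infty,r}$-measurable functions $F$ with $|F|\le1$.
\end{enumerate}
\end{theo}

The local limit theorem implies the central limit theorem. For polynomial mixing rates, it is shown in \cite{DMR} that the series condition in $(\beta)$ cannot be weakened in the central limit theorem. In this sense Theorem \ref{thLLT} is optimal.

\subsection{Multiplicative ergodicity}
For a measurable $w:\X\to(0,\infty)$ we put $\Pi_{a,b}=\prod_{a<j\le b}w(X_j)$ and $L_n=\E\,\Pi_{0,n}$.

\begin{theo}\label{thME}
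Assume that $\psi(k)\to0$, that $w$ is bounded, and that $\inf w>0$ or $\psi(0)<\infty$.
\begin{enumerate}[(i)]
\item There are $A,\rho\in(0,\infty)$ such that $L_n\sim A\rho^n$. More precisely, there are $\cF^\pm$-measurable functions $h^\pm$, bounded away from $0$ and $\infty$ and of mean $A$, such that
\[
\rho^{-n}\,\E\big[F\,\Pi_{0,n}\,G\circ T^n\big]=(1+o(1))\,A^{-1}\,\E[Fh^-]\,\E[Gh^+],
\]
uniformly in the non-negative $F\in L^1(\cF^-)$ and $G\in L^1(\cF^+)$.
\item The formula
\begin{equation}\label{deftilt}
\tE Y=A^{-1}\lim_{a,b\to\infty}\rho^{-a-b}\,\E[\Pi_{-a,b}\,Y],\qquad Y\ge0\text{ local},
\end{equation}
defines a stationary probability $\tP$, and $\tP$ is $\psi$-mixing.
\end{enumerate}
\end{theo}

We apply this to $w=\kappa e^{-\gamma\xi}$ with $\gamma>0$, under the following assumption. It contains no moment condition on $\xi$.

\begin{hyp}\label{hypL}
We have $\psi(k)\to0$, $\xi\ge0$ and $1\le\kappa\le\bar\kappa$ for some constant $\bar\kappa$. Moreover, $\xi$ is bounded or $\psi(0)<\infty$.
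\end{hyp}

We write $A(\gamma)$ and $\rho(\gamma)$ for the constants of Theorem \ref{thME}. We write $\mu_\gamma$ and $\sigma_{n,\gamma}^2$ for the mean of $\xi_1$ and the variance of $S_n$ under $\tP$.

\begin{theo}\label{thLD}
Assume Hypothesis \ref{hypL}. Then $\rho$ is $C^1$ on $(0,\infty)$ and $\mu_\gamma=-\rho'(\gamma)/\rho(\gamma)$. Suppose moreover that $\xi$ is aperiodic, and let $\gamma>0$. Then $\xi$ is aperiodic and satisfies $(\psi)$ under $\tP$, and for every test function $f$, uniformly in $x\in\G$,
\begin{equation}\label{tiltLLT}
\sigma_{n,\gamma}\,\rho(\gamma)^{-n}\,\E\big[\Pi_{0,n}f(S_n-x)\big]=A(\gamma)\,\lambda(f)\,\nn\Big(\frac{x-n\mu_\gamma}{\sigma_{n,\gamma}}\Big)+o(1).
\end{equation}
In particular, when $\G=\R$ and $\kappa\equiv1$,
\begin{equation}\label{BR}
\P(S_n\le n\mu_\gamma)\sim\frac{A(\gamma)}{\gamma\,\sigma_{n,\gamma}\sqrt{2\pi}}\,\big(\rho(\gamma)e^{\gamma\mu_\gamma}\big)^n .
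\end{equation}
\end{theo}

Formula \eqref{BR} is the theorem of Bahadur and Ranga Rao \cite{BR} for $\psi$-mixing sequences.

\subsection{Growth of the population}
The initial cell forms generation $1$. It is born at time $0$ and its parameter has the law of $X_1$. Given the first $n$ generations, the parameters of the cells of generation $n+1$ are independent. For the children of a cell whose line carries $x_1,\dots,x_n$, their law is that of $X_{n+1}$ given $(X_1,\dots,X_n)=(x_1,\dots,x_n)$. We write $\kappa_n=\kappa(X_n)$.

\begin{theo}\label{thB}
Assume Hypothesis \ref{hypL}, with $\kappa$ integer valued, $\kappa\ge2$, and $\xi>0$ aperiodic for $\G=\R$. Then the equation $\rho(\nu)=1$ has a unique solution $\nu>0$, and $e^{-\nu t}N_t$ converges in quadratic mean to a random variable $W$. Moreover $W>0$ almost surely, and
\[
\E W=\frac{B}{\nu\,|\rho'(\nu)|},\qquad B=\lim_{n\to\infty}\E\big[\kappa_1\cdots\kappa_{n-1}(\kappa_n-1)e^{-\nu S_n}\big].
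\]
\end{theo}

We do not prove almost sure convergence. Also, no rate of mixing is assumed in Theorem \ref{thME}, and we do not obtain the geometric remainder which is part of the definition of multiplicative ergodicity in \cite{HLP}.

\subsection{Examples}\label{examples}
We first explain how to check aperiodicity. If \eqref{cob} holds, then for every $r\ge0$
\begin{equation}\label{cob2}
U=c^{-r}e^{i\theta S_r}\,U\circ T^r=c^re^{-i\theta S_{-r,0}}\,U\circ T^{-r}.
\end{equation}
Replacing $U$ in the last two expressions by an $\cF_{-r,r}$-measurable approximation, we see that \emph{$U$ is measurable, up to null sets, with respect to both $\cF^+$ and $\cF^-$}. For a Markov chain, $U$ is therefore a function of $X_0$, and we recover the usual non-lattice condition. If any two non-null events of $\cF^-$ and $\cF^+$ have a non-null intersection, then $U$ is constant. In this case $\xi$ is aperiodic as soon as $\xi_1$ is not concentrated on a coset of a proper closed subgroup of $\G$.

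The series in $(\beta)$ converges in each of the following cases.
\begin{itemize}
\item $\xi$ is bounded and $\sum_k\beta(k)<\infty$.
\item $\E|\xi_1|^p<\infty$ and $\sum_kk^{2/(p-2)}\beta(k)<\infty$ for some $p>2$.
\item $\beta(k)$ decays geometrically and $\E[\xi_1^2\log(1+|\xi_1|)]<\infty$.
\item The sequence is $m$-dependent and $\E\xi_1^2<\infty$.
\end{itemize}
Every stationary $m$-dependent sequence also satisfies Hypothesis \ref{hypL} when $\xi\ge0$ and $\kappa\ge1$ are bounded. Such a sequence need not be a block factor of independent variables \cite{BGM}. The Knudsen gas and the autoregressive model of \cite{HLP} belong to the third case when the moment condition holds. They are not $\psi$-mixing in general, so Theorem \ref{thME} does not contain the results of \cite{HLP} on these two chains.

\section{Proof of Theorem \ref{thLLT}}\label{proofLLT}

\subsection{Notations}
Put $b_n=\max(1,\sigma_n)$ and
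\[
Q_n=\sup_{x\in\R}\P(x\le S_n<x+1),\qquad \Gamma_n=\max_{0\le m\le n}b_mQ_m\ \ge1 .
\]
We do not know yet that $\Gamma_n$ is bounded. All estimates will be made in terms of $\Gamma_n$, and its boundedness will come out at the end. By \eqref{CLT} and Karamata's theorem, for each $s\in(0,1]$,
\begin{equation}\label{Kara}
\frac1n\sum_{m<sn}\frac1{b_m}\sim\frac{2\sqrt s}{b_n}.
\end{equation}

If $\G=\Z$, let $\zeta=\one_{[-\pi,\pi]}$. If $\G=\R$, let $\zeta$ be any smooth compactly supported function with $\one_{[-1,1]}\le\zeta\le1$. In both cases $|\int\zeta(\theta)e^{i\theta y}d\theta|\le C/(1+y^2)$ for $y\in\G$. Let $(Y,H)$ be a random pair with $Y\in\G$, $H$ real and $|H|\le1$. Writing the squared modulus with two independent copies of $(Y,H)$, we get
\begin{equation}\label{Planch}
\int\zeta(\theta)\,\big|\E[He^{i\theta Y}]\big|^2d\theta\le C\sum_{z,z'\in\Z}\frac{p_zp_{z'}}{1+(z-z')^2}\le C\sum_{z\in\Z}p_z^2,\qquad p_z=\P(z\le Y<z+1).
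\end{equation}
The letter $C$ denotes constants which depend only on the law of the sequence, on $\xi$ and on $\zeta$.

\subsection{Concentration given the two sides}

\begin{lem}\label{lemcond}
Let $\cG_m=\cF^-\vee\cF_{m,\infty}$ and $p_z=\P(z\le S_m<z+1\mid\cG_m)$. Then, for $m$ large,
\[
\E\sum_{z\in\Z}p_z^2\le C\,\Gamma_m/b_m .
\]
\end{lem}

\begin{proof}
The function $q^*(u)=u^{-1}\int_0^uq$ is non-increasing, and $\E[|\xi_j|\one_D]\le\P(D)\,q^*(\P(D))$ for every non-null event $D$. Taking for $D$ the event below, we deduce that
\begin{equation}\label{quant}
\P\big(|\xi_1|+\dots+|\xi_k|>k\,q^*(u)\big)\le u .
\end{equation}
Under $(\beta)$, let $k(u)$ be the number of integers $k\ge0$ with $\beta(k)>u$, so that $\beta(k(u))\le u$. Under $(\psi)$, let $k(u)=k_0$, where $\psi(k_0)\le1/2$. In both cases $\ell(u)=k(u)q^*(u)$ is integrable on $(0,1)$. This follows from Hardy's inequality $\int_0^v(q^*)^2\le4\int_0^vq^2$, directly under $(\psi)$, and under $(\beta)$ because
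\[
\int_0^1\ell=\sum_{k\ge0}\int_0^{\beta(k)}q^*\le\sum_{k\ge0}\Big(\beta(k)+4\int_0^{\beta(k)}q^2\Big).
\]

Fix $u\in(0,1/10)$ such that $k=k(u)\le m/4$, and let $Z=S_{k,m-k}$. By \eqref{quant}, $\P(|S_m-Z|>2\ell(u))\le2u$. We claim that there is an event $D$, possibly on an extension of the probability space, such that $\P(D^c)\le5u$ and, for all $z$,
\begin{equation}\label{good}
\P\big(D\cap\{z\le S_m<z+1\}\mid\cG_m\big)\le\tau(u):=C\,(1+\ell(u))\,\Gamma_m/b_m .
\end{equation}
Under $(\beta)$, the joint law of $Z$ and of the coordinates generating $\cG_m$ is within $3\beta(k)\le3u$ of the product law, by the triangle inequality. Berbee's coupling lemma \cite[Corollary 4.2.5]{Ber} then provides $Z^*$, independent of $\cG_m$ and distributed as $Z$, with $\P(Z^*\ne Z)\le3u$. We take $D=\{Z^*=Z,\ |S_m-Z|\le2\ell(u)\}$. Under $(\psi)$, the conditional law of $Z$ given $\cG_m$ is at most $(1+\psi(k_0))^2/(1-\psi(k_0))\le5$ times its law, and we take $D=\{|S_m-Z|\le2\ell(u)\}$. In both cases the left side of \eqref{good} is at most $5(4\ell(u)+2)Q_{m-2k}$. Since $m/2\le m-2k\le m$, the claim follows.

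If $p_z>2\tau(u)$, then $p_z\le2\,\P(D^c\cap\{z\le S_m<z+1\}\mid\cG_m)$. Hence the variable $p=p_{\lfloor S_m\rfloor}\in[0,1]$ satisfies
\[
\P(p>2\tau(u))=\E\sum_zp_z\one_{\{p_z>2\tau(u)\}}\le10u .
\]
Now $\E p=\E\sum_zp_z^2$, and $\E p$ is the integral of the quantile function of $p$. So
\[
\E\sum_zp_z^2\le20\int_0^{1/10}\tau(u)\,du+10\,\mathrm{Leb}\{u:k(u)>m/4\}.
\]
The last term is $10\beta(m/4)=o(1/m)$ under $(\beta)$, and it vanishes for large $m$ under $(\psi)$.
\end{proof}

\subsection{Sliding the window}
Fix $r\ge0$ and a real $\cF_{-r,r}$-measurable $G$ with $|G|\le1$. Let $F$ range over the real $\cF_{-\infty,r}$-measurable functions with $|F|\le1$. Set
\[
\phi_n^F(\theta)=\E[F\,e^{i\theta S_n}\,G\circ T^n],\qquad a_n^F(\theta)=\E[F\,e^{i\theta S_n}\,F\circ T^n],\qquad c_n=\phi_n^G=a_n^G .
\]
Locally uniformly in $s\in\R$, and uniformly in $F$,
\begin{equation}\label{wCLT}
e^{-isn\mu/b_n}\,\phi_n^F(s/b_n)-\E F\ \E G\ e^{-s^2/2}\longrightarrow0 .
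\end{equation}
Indeed, removing the first and the last $r+k$ terms of $S_n$ does not affect the limit. The three factors are then independent up to an error $4\beta(k)$. We apply \eqref{CLT} and let $k\to\infty$.

The next lemma is the key step.

\begin{lem}\label{lemslide}
There is a sequence $\delta_n=o(1/n)$ with the following property. For $n$ large and $1\le J\le n/4$, there is a function $\Phi:\R\to[0,1]$ such that $\int\zeta\,\Phi\le C\,\Gamma_n/b_n$ and, for all $F$ and $\theta$,
\begin{equation}\label{key}
|\phi_n^F(\theta)|^2\le\Phi(\theta)\,\Big(\frac4J\sum_{m=0}^{J-1}|a_m^F(\theta)|\,|c_m(\theta)|+\delta_n\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $a=J+r$ and $b=n-r$, so that $b-a\ge n/2$ for $n\ge8r$. For $0\le j<J$, stationarity gives
\[
\phi_n^F(\theta)=\E\big[F\circ T^j\,e^{i\theta S_{j,n+j}}\,G\circ T^{n+j}\big],\qquad S_{j,n+j}=S_{j,a}+S_{a,b}+S_{b,n+j}.
\]
Averaging over $j$, we obtain $\phi_n^F(\theta)=\E[\Lambda\,e^{i\theta S_{a,b}}]$, where
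\[
\Lambda=\frac1J\sum_{j=0}^{J-1}\big(F\circ T^j\,e^{i\theta S_{j,a}}\big)\big(e^{i\theta S_{b,n+j}}\,G\circ T^{n+j}\big).
\]
In each term the first factor is $\cF_{-\infty,a}$-measurable and the second is $\cF_{b,\infty}$-measurable. Put $\cG=\cF_{-\infty,a}\vee\cF_{b,\infty}$ and $\Phi(\theta)=\E\,|\E[e^{i\theta S_{a,b}}\mid\cG]|^2$. Conditioning on $\cG$ and using the Cauchy--Schwarz inequality, we get
\[
|\phi_n^F(\theta)|^2\le\Phi(\theta)\,\E|\Lambda|^2 .
\]
The bound on $\int\zeta\Phi$ follows from \eqref{Planch}, applied to the conditional law of $S_{a,b}$, and from Lemma \ref{lemcond}.

Let $\E^\otimes$ denote the expectation when $\cF_{-\infty,a}$ and $\cF_{b,\infty}$ are made independent. Expanding the square, the terms of indices $(j,j')$ have $\E^\otimes$-expectation of modulus $|a^F_{|j-j'|}(\theta)|\,|c_{|j-j'|}(\theta)|$. Hence
\[
\E^\otimes|\Lambda|^2\le\frac2J\sum_{m=0}^{J-1}|a_m^F(\theta)|\,|c_m(\theta)| .
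\]
Finally $0\le|\Lambda|^2\le1$. So $\E|\Lambda|^2\le\E^\otimes|\Lambda|^2+\beta(n/2)$ under $(\beta)$, and $\E|\Lambda|^2\le2\,\E^\otimes|\Lambda|^2$ under $(\psi)$ for large $n$.
\end{proof}

\subsection{Bounds away from the origin}
In this subsection we assume that
\begin{equation}\label{AG}
\forall\theta\in\G^*,\qquad\frac1J\sum_{m=0}^{J-1}|c_m(\theta)|^2\longrightarrow0\quad\text{as }J\to\infty .
\end{equation}
We use \eqref{key} three times: for a uniform bound, for an $L^2$ bound, and for an $L^1$ bound.

\begin{lem}\label{lemsup}
If $n_i\to\infty$, $\theta_i\in\supp\zeta$ and $b_{n_i}|\theta_i|\to\infty$, then $c_{n_i}(\theta_i)\to0$.
\end{lem}

\begin{proof}
We may assume that $\theta_i\to\theta$. By \eqref{key} with $F=G$, for any $J\le n_i/4$,
\begin{equation}\label{vdC}
|c_{n_i}(\theta_i)|^2\le\frac4J\sum_{m=0}^{J-1}|c_m(\theta_i)|^2+\delta_{n_i}.
\end{equation}
If $\theta\ne0$, we let $i\to\infty$ with $J$ fixed, and conclude by \eqref{AG}.

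If $\theta=0$, fix $K>0$ and take for $J=J_i$ the least integer with $b_J|\theta_i|\ge K$. Then $J_i\to\infty$ and $b_{J_i}|\theta_i|\to K$. Also $J_i\le n_i/4$ eventually, because $b_{\lfloor n_i/4\rfloor}|\theta_i|\to\infty$. By \eqref{CLT} and \eqref{wCLT}, $|c_{\lfloor sJ_i\rfloor}(\theta_i)|\to(\E G)^2e^{-sK^2/2}$ for each $s\in(0,1)$. By dominated convergence, the upper limit of the right side of \eqref{vdC} is at most $4\int_0^1e^{-sK^2}ds\le4/K^2$. It remains to let $K\to\infty$.
\end{proof}

\begin{lem}\label{lemL1}
We have
\[
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \frac{b_n}{\Gamma_n}\ \sup_F\int_{|\theta|>K/b_n}\zeta(\theta)\,|\phi_n^F(\theta)|\,d\theta=0 .
\]
\end{lem}

\begin{proof}
We take $J=\lfloor n/4\rfloor$. Let
\[
\eta(K)=\limsup_{n\to\infty}\ \sup\Big\{\frac1J\sum_{m=0}^{J-1}|c_m(\theta)|^2:\ \theta\in\supp\zeta,\ |\theta|>K/b_n\Big\}.
\]
Then $\eta(K)\to0$ as $K\to\infty$. Otherwise the averages would stay away from $0$ along a sequence $(n_i,\theta_i)$ as in Lemma \ref{lemsup}. This is impossible, since that lemma gives $c_{\lfloor sn_i\rfloor}(\theta_i)\to0$ for each $s>0$. Integrating \eqref{key} with $F=G$, we obtain the $L^2$ bound
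\begin{equation}\label{L2}
\limsup_{m\to\infty}\ \frac{b_m}{\Gamma_m}\int_{|\theta|>K/b_m}\zeta\,|c_m|^2\le C\,\eta(K).
\end{equation}
On the other hand, \eqref{Planch} shows that for all $m$ and $F$, including $F=G$,
\begin{equation}\label{L2triv}
\int\zeta\,|a_m^F|^2\le C\,Q_m\le C\,\Gamma_m/b_m .
\end{equation}

Fix $K>4$ and let $I_n=\{|\theta|>K^2/b_n\}$. We bound $\int_{I_n}\zeta\,|a_m^F|\,|c_m|$ for $m<J$ by the Cauchy--Schwarz inequality. For $m<n/K$, we use \eqref{L2triv} twice and get $C\,\Gamma_n/b_m$. For $m\ge n/K$ and $n$ large, we have $b_m\ge b_n/K$, so that $I_n\subset\{|\theta|>K/b_m\}$. Then \eqref{L2} and \eqref{L2triv} give the bound $C(\eta(K)+o(1))^{1/2}\,\Gamma_n/b_m$. Summing with \eqref{Kara}, and using $\delta_n=o(1/b_n)$, we find
\[
\limsup_{n\to\infty}\ \frac{b_n}{\Gamma_n}\ \sup_F\int_{I_n}\zeta\,\Big(\frac4J\sum_{m=0}^{J-1}|a_m^F|\,|c_m|+\delta_n\Big)\le C\big(K^{-1/2}+\eta(K)^{1/2}\big).
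\]
Now take square roots in \eqref{key} and apply the Cauchy--Schwarz inequality in $\theta$. Since $\int\zeta\Phi\le C\,\Gamma_n/b_n$, we get
\[
\limsup_{n\to\infty}\ \frac{b_n}{\Gamma_n}\ \sup_F\int_{I_n}\zeta\,|\phi_n^F|\le C\big(K^{-1/2}+\eta(K)^{1/2}\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{End of the proof}\label{endLLT}
If $\E e^{i\theta S_n}\to0$ on $\G^*$, then \eqref{AG} holds for $G=1$. If $\xi$ is aperiodic, then \eqref{AG} holds for every $G$. To see this, consider the unitary operator $Vg=e^{i\theta\xi_1}g\circ T$ on $L^2(\P)$. An eigenvector of $V$ would have constant modulus, by ergodicity, and would give a solution of \eqref{cob}. So the spectral measures of $V$ have no atoms, and Wiener's lemma gives
\begin{equation}\label{Wiener}
\frac1J\sum_{m=0}^{J-1}\big|\E[g\,e^{i\theta S_m}\,g'\circ T^m]\big|^2\longrightarrow0\qquad(g,g'\in L^2(\P),\ \theta\in\G^*).
\end{equation}
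It therefore suffices, for (ii) and for the sufficiency in (i), to prove \eqref{MLLT} when \eqref{AG} holds for $G$ and for the constant function $1$.

Esseen's concentration inequality \cite[Chapter III]{Pet} states that $Q_n\le C\int_{-1}^1|\E e^{i\theta S_n}|\,d\theta$. We apply Lemma \ref{lemL1} with $F=G=1$. For a suitable $K$ and all large $n$, it gives
\[
b_nQ_n\le2CK+\tfrac12\Gamma_n .
\]
Hence \emph{$\Gamma_n$ is bounded}.

Let $f$ be integrable (and continuous, if $\G=\R$), and put $\hat f(\theta)=\int f(y)e^{-i\theta y}d\lambda(y)$. If $\G=\R$, suppose that $\hat f$ has compact support, and choose $\zeta=1$ on this support. By Fourier inversion,
\[
b_n\,\E\big[Ff(S_n-x)\,G\circ T^n\big]=\frac{b_n}{2\pi}\int\zeta(\theta)\,\hat f(\theta)\,e^{-i\theta x}\,\phi_n^F(\theta)\,d\theta .
\]
By \eqref{wCLT}, the range $|\theta|\le K/b_n$ contributes
\[
\E F\ \E G\ \lambda(f)\,\frac1{2\pi}\int_{-K}^Ke^{-is(x-n\mu)/b_n}e^{-s^2/2}\,ds+o(1),
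\]
uniformly in $x$ and $F$. By Lemma \ref{lemL1}, the other range is uniformly negligible when $n\to\infty$ and then $K\to\infty$. This proves \eqref{MLLT} for such $f$, and completes the case $\G=\Z$.

For $\G=\R$, we may assume by linearity that $f$ is real and $F,G\ge0$. A continuous function with compact support lies between two functions of the preceding class whose integrals are arbitrarily close; this is the usual approximation step in local limit theorems (see \cite[Chapter 10]{Bre}). So \eqref{MLLT} holds for such functions. It extends to directly Riemann integrable functions by the same sandwiching, the tails being controlled by $Q_n\le C/b_n$.

It remains to prove the necessity in (i). If $\G=\R$, let $d=2\pi/|\theta|$ and $f(y)=e^{i\theta y}\one_{[0,d)}(y)$. Then $\lambda(f)=0$ and $\E e^{i\theta S_n}=\sum_{z\in\Z}\E f(S_n-zd)$. By the local limit theorem, the terms with $|zd-n\mu|\le K\sigma_n$ add up to $o(1)$. The other terms add up to at most $\P(|S_n-n\mu|>K\sigma_n-d)$ in modulus, which is small for large $K$ by \eqref{CLT}. If $\G=\Z$, we argue in the same way with
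\[
(1-e^{i\theta})\,\E e^{i\theta S_n}=\sum_{x\in\Z}e^{i\theta x}\big(\P(S_n=x)-\P(S_n=x-1)\big).
\]
The proof of Theorem \ref{thLLT} is complete.\qed

\section{Proof of Theorem \ref{thME}}\label{proofME}

In this section $F\in L^1(\cF^-)$ and $G\in L^1(\cF^+)$ are arbitrary non-negative functions. We write $Y\asymp Y'$ when $C^{-1}Y'\le Y\le CY'$. The constants in $\asymp$ and $O(\cdot)$ depend only on $\P$ and $w$.

\subsection{Estimates up to constants}

\begin{lem}\label{lemQM}
\begin{enumerate}[(a)]
\item Let $\eps\in(0,1/2]$. For every large enough $k$, there is an $\cF_{0,k}$-measurable indicator function $\chi$ such that $\Pi_{0,k}$ is bounded away from $0$ on $\{\chi=1\}$ and
\begin{equation}\label{gap}
\big|\E[F\,\chi\,G\circ T^k]-\E F\,\E G\big|\le\eps\,\E F\,\E G .
\end{equation}
\item There are $\rho\in(0,\infty)$ and $k_1$ such that $L_n\asymp\rho^n$ for all $n\ge0$, and
\begin{equation}\label{QM}
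\E[F\,\Pi_{0,k}\,G\circ T^k]\asymp\rho^k\,\E F\,\E G\qquad(k\ge k_1).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $k$ with $\psi(k)\le\eps/2$. If $\inf w>0$, take $\chi=1$. Otherwise let $\chi$ be the indicator of $\{\min_{1\le j\le k}w(X_j)\ge\delta\}$. Then
\[
\E[F(1-\chi)\,G\circ T^k]\le(1+\psi(0))^2\,k\,\P(w(X_1)<\delta)\,\E F\,\E G,
\]
and it suffices to take $\delta$ small.

(b) Apply (a) with $\eps=1/2$ and some $k=k_0$. Since $w$ is bounded, we get
\begin{equation}\label{base}
\E[F\,\Pi_{0,k_0}\,G\circ T^{k_0}]\asymp\E F\,\E G .
\end{equation}
In particular $L_{n+k_0+m}\asymp L_nL_m$. So $n\mapsto\log L_{n-k_0}$ is additive up to a bounded error, which gives $L_n\asymp\rho^n$. For $k\ge k_1=2k_0$, two applications of \eqref{base} show that the left side of \eqref{QM} is comparable with $\E F\,L_{k-2k_0}\,\E G$.
\end{proof}

Dividing $w$ by $\rho$, we assume from now on that $\rho=1$.

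\subsection{Decomposition at the first gap}

\begin{lem}\label{lemfirst}
There is $c_0\in(0,1)$ with the following property. For every $\eps\in(0,1/2]$, there are integers $k,M\ge1$ and bounded non-negative local functions $P_1,\dots,P_M$, measurable with respect to $\cF^+$, such that for all $n\ge Mk$
\begin{equation}\label{first}
\E[F\,\Pi_{0,n}\,G\circ T^n]=e^{O(\eps)}\sum_{i=1}^M\E[FP_i]\ \E[\Pi_{ik,n}\,G\circ T^n],
\end{equation}
and such that $\E[\Pi_{-l,0}P_i]\ge c_0\,\E P_i$ for all $l\ge0$ and all $i$.
\end{lem}

\begin{proof}
Take $k\ge k_1$ and $\chi$ as in Lemma \ref{lemQM}(a). Choose $\delta>0$ with $\delta\chi\le\frac12\Pi_{0,k}$, and put
\[
R=\Pi_{0,k}-\delta\chi,\quad R_i=R\circ T^{(i-1)k},\quad\chi_i=\chi\circ T^{(i-1)k},\quad P_i=\delta R_1\cdots R_{i-1}.
\]
Thus $\frac12\Pi_{0,k}\le R\le\Pi_{0,k}$, and by telescoping
\[
\Pi_{0,n}=\sum_{i=1}^MP_i\,\chi_i\,\Pi_{ik,n}+R_1\cdots R_M\,\Pi_{Mk,n}.
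\]
Multiply by $F\,G\circ T^n$ and integrate. By \eqref{gap}, the sum produces the right side of \eqref{first}. By \eqref{gap} and \eqref{QM}, there is $\delta'>0$ such that, for all $F$ and $G$,
\[
\E[F\,R\,G\circ T^k]\le(1-\delta')\,\E[F\,\Pi_{0,k}\,G\circ T^k].
\]
Applying this to $R_M,\dots,R_1$ in turn, we see that the last term contributes at most $(1-\delta')^M\,\E[F\,\Pi_{0,n}\,G\circ T^n]$. We choose $M$ with $(1-\delta')^M\le\eps$, and \eqref{first} follows.

For $i\ge2$, we have $R_1\asymp\Pi_{0,k}$, so \eqref{QM} gives $\E[FP_i]\asymp\delta\,\E F\,\E[R_2\cdots R_{i-1}]$. Hence $\E[FP_i]\asymp\E F\,\E P_i$, with constants independent of $\eps$. This is obvious for $i=1$. Since $\E\,\Pi_{-l,0}=L_l\asymp1$, the last assertion follows.
\end{proof}

\begin{lem}\label{lemconv}
The sequence $L_n$ has a limit $A\in(0,\infty)$.
\end{lem}

\begin{proof}
Let $\overline L=\limsup L_n$ and $\underline L=\liminf L_n$, which are positive and finite. Put $p_i^l=\E[\Pi_{-l,0}P_i]$. By \eqref{first},
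\begin{equation}\label{renew}
L_{l+n}=e^{O(\eps)}\sum_{i=1}^Mp_i^l\,L_{n-ik}\qquad(l\ge0,\ n\ge Mk).
\end{equation}
Taking upper and lower limits in $n$, we see that $\sum_ip_i^l=1+O(\eps)$ for every $l$. Choose $n$ such that $L_n\le\underline L+\eps$ and $L_j\le\overline L+\eps$ for all $j\ge n-Mk$. Then choose $l$ with $L_{l+n}\ge\overline L-\eps$. We use \eqref{renew} for $l$ and for $0$, together with $p_i^l\ge c_0p_i^0$:
\[
\overline L\le\sum_{i=1}^M(p_i^l-c_0p_i^0)L_{n-ik}+c_0L_n+O(\eps)\le(1-c_0)\overline L+c_0\underline L+O(\eps).
\]
As $c_0$ does not depend on $\eps$, we conclude that $\overline L=\underline L$.
\end{proof}

\subsection{End of the proof}
Let $H^+=A\sum_iP_i$. Lemma \ref{lemconv} and \eqref{first} with $G=1$ give the first of the following relations. The second is obtained by reversing time, which leaves the assumptions unchanged. For $n$ large, depending only on $\eps$,
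\begin{equation}\label{H}
\E[F\,\Pi_{0,n}]=e^{O(\eps)}\,\E[FH^+],\qquad\E[\Pi_{-n,0}\,G]=e^{O(\eps)}\,\E[H^-G].
\end{equation}
Here $H^\pm$ are bounded, non-negative, local and $\cF^\pm$-measurable.

By \eqref{QM}, $\E[\Pi_{0,n}\mid\cF^-]\asymp1$ for large $n$. By \eqref{H}, this sequence is Cauchy in $L^\infty$. Call $h^-$ its limit, and define $h^+=\lim_n\E[\Pi_{-n,0}\mid\cF^+]$ in the same way. Both have mean $A$. In \eqref{first} we now have, for large $n$,
\[
\E[\Pi_{ik,n}\,G\circ T^n]=e^{O(\eps)}\,\E[Gh^+],\qquad\sum_i\E[FP_i]=e^{O(\eps)}A^{-1}\,\E[Fh^-].
\]
This proves (i).

Let $Y\ge0$ be $\cF_{-r,r}$-measurable. By \eqref{H}, changing a large $a$ or a large $b$ multiplies $\E[\Pi_{-a,b}Y]$ by $1+o(1)$, uniformly in $Y$ and in the other index. So the limit \eqref{deftilt} exists and defines a probability on $\cF_{-r,r}$. These probabilities are consistent and shift invariant, and Kolmogorov's theorem gives $\tP$. If $F$ and $G$ are local, then (i) shows that
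\[
\tE[F\,G\circ T^n]=(1+o(1))\,A^{-2}\lim_a\E[\Pi_{-a,0}Fh^-]\ \lim_b\E[G\,\Pi_{0,b}h^+]=(1+o(1))\,\tE F\ \tE G,
\]
uniformly in $F$ and $G$. By a monotone class argument, $\tP$ is $\psi$-mixing.\qed

\medskip
We record two ways of passing from $\P$ to $\tP$, still with $\rho=1$. Let $Y\ge0$ be $\cF_{0,n}$-measurable. By \eqref{deftilt} and \eqref{QM},
\begin{equation}\label{T1}
\tE Y\asymp\E[\Pi_{0,n}Y].
\end{equation}
Next, with $k$ and $\chi$ as in \eqref{gap}, put $K^+=\chi/\Pi_{0,k}$ and $K^-=K^+\circ T^{-k}$. These functions are bounded and local. In \eqref{deftilt} they replace the weight of a block by $\chi$. Therefore \eqref{gap} gives
\begin{equation}\label{T2}
\E[\Pi_{0,n}Y]=e^{O(\eps)}A^{-1}\,\tE[K^-\,Y\,K^+\circ T^n],\qquad\tE K^\pm=e^{O(\eps)}A .
\end{equation}

\section{Proof of Theorem \ref{thLD}}\label{proofLD}

Fix $\gamma>0$, and divide $w$ by $\rho(\gamma)$ as above. We write $\tilde\psi$ for the mixing coefficients of $\tP$. By \eqref{T1}, $\tE e^{s\xi_1}<\infty$ for $s\le\gamma$.

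\subsection{Derivative of $\rho$}
By \eqref{T1}, for $|s|<\gamma$,
\[
\ell(s):=\lim_n\frac1n\log\tE\,e^{-s(S_n-n\mu_\gamma)}=\log\rho(\gamma+s)-\log\rho(\gamma)+s\mu_\gamma .
\]
Jensen's inequality gives $\ell\ge0$. Cut $S_n-n\mu_\gamma$ into centred blocks of length $m$, and separate the odd blocks from the even ones by the Cauchy--Schwarz inequality. Given the earlier blocks of the same parity, a block $Y$ satisfies, as $s\to0$,
\[
\tE[e^{-2sY}\mid\cdot\,]\le\tE e^{-2sY}+\tilde\psi(m)\,\tE|e^{-2sY}-1|\le1+4m\mu_\gamma\tilde\psi(m)|s|+O_m(s^2).
\]
Hence $\limsup_{s\to0}\ell(s)/|s|\le2\mu_\gamma\tilde\psi(m)$ for every large $m$, and so $\ell'(0)=0$. The function $\log\rho$ is convex and differentiable, hence $C^1$, and its derivative is $-\mu_\gamma$.

\subsection{Aperiodicity under $\tP$}
Suppose that $\xi$ is aperiodic under $\P$, but that \eqref{cob} has a solution under $\tP$. Consider the measures $M_n=\Pi_{0,n}^{-1}\cdot\tP$. For $n$ large and for local $F\ge0$ measurable with respect to $\cF^-$, the $\psi$-mixing of $\P$ and \eqref{QM} give
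\[
M_n(F)=A^{-1}\lim_{a,b}\E[\Pi_{-a,0}F\,\Pi_{n,b}]\asymp\tE F .
\]
So $M_n\asymp\tP$ on $\cF^-$. Likewise $M_n\asymp\tP$ on $\cF_{n,\infty}$. In particular $M_n(1)\asymp1$.

Let $\eps>0$. By \eqref{cob2}, we can find $r$ and complex functions $F$ and $G$, bounded by $1$ and measurable with respect to $\cF_{-r,0}$ and $\cF_{0,r}$, with $\tE|F-U|\le\eps$ and $\tE|G-U|\le\eps$. Recall that $U$ is measurable with respect to both $\cF^-$ and $\cF^+$, and that $\overline Ue^{i\theta S_n}U\circ T^n=c^n$ with $|c|=1$. It follows that $Y_n=\overline Fe^{i\theta S_n}G\circ T^n$ satisfies
\[
|M_n(Y_n)|\ge M_n(1)-O(\eps).
\]
On the other hand, $M_n(Y_n)=A^{-1}\lim_{a,b}\E[\Pi_{-a,0}Y_n\Pi_{n,b}]$. We split $Y_n$ into four non-negative parts and use \eqref{H} to replace $\Pi_{-a,-r}$ by $H^-\circ T^{-r}$, and $\Pi_{n+r,b}$ by $H^+\circ T^{n+r}$. This gives
\[
M_n(Y_n)=A^{-1}\,\E[g\,e^{i\theta S_n}\,g'\circ T^n]+O(\eps),
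\]
where $g=\overline F\,\Pi_{-r,0}\,H^-\circ T^{-r}$ and $g'=G\,\Pi_{0,r}\,H^+\circ T^r$ are bounded and do not depend on $n$. For $\eps$ small, the last two displays contradict \eqref{Wiener}, whose proof used only ergodicity and aperiodicity. So $\xi$ is aperiodic under $\tP$.

\subsection{End of the proof}
Consider a square integrable stationary sequence whose covariances tend to $0$. By \cite[Theorem 18.2.2]{IL}, either the variance of its partial sums tends to infinity, or the centred sequence is of the form $g\circ T^j-g\circ T^{j-1}$. Under $\tP$, the second case would give the solution $U=e^{-i\theta g}$ of \eqref{cob}. Hence $\sigma_{n,\gamma}\to\infty$, and $(\psi)$ holds under $\tP$.

For $f\ge0$, we apply \eqref{T2} to $Y=f(S_n-x)$, and then \eqref{MLLT} under $\tP$ with $F=K^-$ and $G=K^+$. Letting $\eps\to0$ gives \eqref{tiltLLT}. Formula \eqref{BR} is the case $x=n\mu_\gamma$ and $f(y)=e^{\gamma y}\one_{\{y\le0\}}$.\qed

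\section{Proof of Theorem \ref{thB}}\label{proofB}

\subsection{The growth rate}
By Theorem \ref{thLD}, $\rho$ is continuous, and it is strictly decreasing because $\mu_\gamma>0$. Since $w$ decreases with $\gamma$, the lower bound in \eqref{base} holds with a constant independent of $\gamma\le1$. So $\rho(\gamma)^{n+k_0}\ge c\,L_n(\gamma)$ for such $\gamma$. Letting $\gamma\to0$ and then $n\to\infty$, we get $\rho(0+)\ge2$. The upper bound in \eqref{base} holds with a constant independent of $\gamma$, so $\rho(\gamma)^{1+k_0}\le C\,L_1(\gamma)$. This tends to $0$ as $\gamma\to\infty$, because $\xi>0$. Therefore $\nu$ exists and is unique, and $\rho(2\nu)<1$.

From now on $\gamma=\nu$ and $f(y)=e^{-\nu y}\one_{\{y\ge0\}}$. Note that $\mu_\nu=|\rho'(\nu)|$.

\subsection{Renewal estimates}

\begin{lem}\label{lemren}
There is $C$ such that $\sum_{n\ge m}\tE[f(t-S_n)\mid\cF_{-\infty,m}]\le C$ for all $m\ge0$ and all $t$. Moreover, for $G$ bounded and local and $m$ fixed,
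\begin{equation}\label{ren}
\sum_{n\ge m}\tE\big[F\,f(t-S_n)\,G\circ T^n\big]\longrightarrow\frac{\tE F\ \tE G}{\nu\mu_\nu}\qquad(t\to\infty),
\end{equation}
uniformly in the $\cF_{-\infty,m}$-measurable $F$ with $|F|\le1$.
\end{lem}

\begin{proof}
Choose $k$ with $\tilde\psi(k-1)\le1$ and $s$ with $\tE e^{-s\xi_1}\le1/4$. Keeping only $\xi_k,\xi_{2k},\dots$ in the sum, we get $\tP(S_{jk}\le1\mid\cF^-)\le e^s2^{-j}$. So $\sum_{j\ge0}\tP(S_j\le1\mid\cF^-)\le C$. Let $I$ be an interval of length $1$ and $D$ a set of integers $n\ge m$. Conditioning at the first $n\in D$ with $S_n\in I$, we obtain
\begin{equation}\label{visits}
\sum_{n\in D}\tP(S_n\in I\mid\cF_{-\infty,m})\le C\,\tP(\exists n\in D:S_n\in I\mid\cF_{-\infty,m}).
\end{equation}
Summing over the intervals $[t-j-1,t-j]$, $j\ge0$, with weights $e^{-\nu j}$ gives the first assertion.

Let $\sigma=\sigma_{\lfloor t/\mu_\nu\rfloor,\nu}$ and $n_\pm=\lfloor t/\mu_\nu\pm K\sigma\rfloor$. For $n_-\le n\le n_+$ we have $\sigma_{n,\nu}\sim\sigma$. By \eqref{MLLT} under $\tP$, these indices contribute a Riemann sum, which converges uniformly in $F$ to
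\[
\frac{\tE F\ \tE G}{\nu\mu_\nu}\int_{-K\mu_\nu}^{K\mu_\nu}\nn(y)\,dy .
\]
By \eqref{visits} and the monotonicity of $S_n$, the other indices contribute at most
\[
C\|G\|_\infty\sum_{j\ge0}e^{-\nu j}\Big(\tP(S_{n_-}\ge t-j-1)+\tP(S_{n_+}\le t)\Big).
\]
By the central limit theorem, this tends to $0$ when $t\to\infty$ and then $K\to\infty$.
\end{proof}

For $m\ge1$, define the following function of $(X_1,\dots,X_m)$:
\[
R_{m,t}=\sum_{n\ge m}\E\big[\Pi_{m,n}\,(1-1/\kappa_n)\,f(t-S_n)\mid\cF_{0,m}\big].
\]

\begin{lem}\label{lemR}
There is $C$, independent of $m$ and $t$, such that $R_{m,t}\le C$. As $t\to\infty$, $R_{m,t}$ converges in $L^1(\Pi_{0,m}\cdot\P)$ to a function $R_m\ge1/C$. Moreover $\E[\Pi_{0,1}R_1]=B/(\nu\mu_\nu)$.
\end{lem}

\begin{proof}
Let $F$ be $\cF_{0,m}$-measurable with $0\le F\le1$. Since $\frac12\le1-1/\kappa\le1$, \eqref{T1} gives
\[
\E[F\,\Pi_{0,m}R_{m,t}]\asymp\sum_{n\ge m}\tE[F\,f(t-S_n)],\qquad\E[F\,\Pi_{0,m}]\asymp\tE F .
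\]
With Lemma \ref{lemren}, this proves the upper bound, and also the lower bound for any limit. By \eqref{T2},
\[
\E[F\,\Pi_{0,m}R_{m,t}]=e^{O(\eps)}A^{-1}\sum_{n\ge m}\tE\big[K^-F\,f(t-S_n)\,G\circ T^n\big],\qquad G=(1-1/\kappa_0)K^+ .
\]
By \eqref{ren}, the sum converges uniformly in $F$. As $\eps$ is arbitrary, $R_{m,t}$ is Cauchy in $L^1(\Pi_{0,m}\cdot\P)$. The limit $B$ exists by Theorem \ref{thME}(i), and $\tE G=e^{O(\eps)}B$ by \eqref{deftilt} and \eqref{gap}. Taking $m=1$ and $F=1$ gives the last assertion.
\end{proof}

\subsection{Convergence in quadratic mean}
For a cell $v$, let $|v|$ be its generation, $\kappa_v$ its number of children and $d_v$ its time of division. Put $\omega_v=\kappa_ve^{-\nu d_v}$. Let $\cG_m$ now be the $\sigma$-field generated by the first $m$ generations. If $\Psi\ge0$ is a function of $(X_1,\dots,X_m)$, and $\Psi(v)$ is its value on the line of $v$, then an induction on $m$ gives
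\begin{equation}\label{m21}
\E\sum_{|v|=m}\omega_v\Psi(v)=\E[\Pi_{0,m}\Psi].
\end{equation}
Each division increases the population by $\kappa_v-1$. Hence
\[
Z_t:=e^{-\nu t}(N_t-1)=\sum_v\omega_v\,(1-1/\kappa_v)\,f(t-d_v).
\]
The series is integrable by \eqref{m21} and Lemma \ref{lemR}, so finitely many divisions occur before time $t$. Applying the conditional form of \eqref{m21} to the descendants of each cell of generation $m$, we get
\[
Z_{m,t}:=\E[Z_t\mid\cG_m]=\sum_{|v|<m}\omega_v\,(1-1/\kappa_v)\,f(t-d_v)+\sum_{|v|=m}\omega_vR_{m,t}(v).
\]
For fixed $m$, this variable is bounded uniformly in $t$. By \eqref{m21} and Lemma \ref{lemR}, it converges in $L^1$, hence in $L^2$, to $\sum_{|v|=m}\omega_vR_m(v)$.

Given $\cG_{n-1}$, the increment $Z_{n,t}-Z_{n-1,t}$ is the centred version of the sum of the independent variables $\omega_vR_{n,t}(v)$, $|v|=n$. Its conditional variance is thus at most $C\,\E[\sum_{|v|=n}\omega_v^2\mid\cG_{n-1}]$. Moreover, \eqref{QM} for the weight $\kappa e^{-2\nu\xi}$ gives, for $n\ge m$,
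\[
\E\Big[\sum_{|v|=n}\omega_v^2\ \Big|\ \cG_m\Big]\le C\rho(2\nu)^{n-m}\sum_{|v|=m}\omega_v^2 .
\]
Summing over $n>m$, we obtain, uniformly in $t$,
\begin{equation}\label{var}
\E[(Z_t-Z_{m,t})^2\mid\cG_m]\le C\sum_{|v|=m}\omega_v^2,\qquad\E(Z_t-Z_{m,t})^2\le C\rho(2\nu)^m .
\end{equation}
Since $\rho(2\nu)<1$, the family $Z_t$ is Cauchy in $L^2$. Let $W$ be its limit. Then $\E W=\E[\Pi_{0,1}R_1]=B/(\nu\mu_\nu)$.

Finally, Lemma \ref{lemR} and \eqref{var} show that
\[
\E[W\mid\cG_m]\ge C^{-1}\sum_{|v|=m}\omega_v,\qquad\Var(W\mid\cG_m)\le C\Big(\sum_{|v|=m}\omega_v\Big)^2 .
\]
By the Cauchy--Schwarz inequality, $\P(W>0\mid\cG_m)$ is bounded below by a positive constant independent of $m$. L\'evy's zero--one law then gives $W>0$ almost surely.\qed

\section{A counter-example}\label{counter}

Theorem \ref{thLLT} holds under absolute regularity, but Theorem \ref{thME} fails even under uniform mixing at a geometric rate. To see this, take a Knudsen gas on $\X=(0,1)$. With probability $1/2$ we set $X_{n+1}=X_n$. Otherwise $X_{n+1}$ is drawn afresh from the density $2x$, which is invariant. This chain satisfies Doeblin's condition. It also satisfies the lower half of $\psi$-mixing:
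\[
\P(D\cap D')\ge(1-2^{-k-1})\,\P(D)\,\P(D')\qquad(D\in\cF^-,\ D'\in\cF_{k,\infty}).
\]
Let $w(x)=e^{-\gamma x}$ with $\gamma>2$, and put $m_n=\int_0^1e^{-n\gamma x}\,2x\,dx$. Then $m_n$ is of order $n^{-2}$, and
\[
m:=\sum_{n\ge1}m_n=\int_0^1\frac{2x\,dx}{e^{\gamma x}-1}\le\frac2\gamma<1 .
\]
Decomposing according to the times of the fresh draws, we find
\[
\sum_{n\ge1}2^nL_n=\frac{2m}{1-m}<\infty,\qquad 2^nL_n\ge2m_n .
\]
Hence $L_n^{1/n}\to1/2$ while $2^nL_n\to0$. So $L_n$ is not equivalent to $A\rho^n$ for any $A,\rho>0$, although $w$ is bounded above and below.

\end{document}
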